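\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Nm}{\mathrm{Nm}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\OcF}{\mathcal{O}_F}
\newcommand{\Op}{\mathcal{O}_{\mathfrak{p}}}
\newcommand{\dfF}{\mathfrak{d}_F}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}

\begin{document}

\title[Restrictions of Hilbert Theta Functions]{A Short Proof of the Spanning Theorem for Restrictions of Hilbert Theta Functions}
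\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogo and Li proved that, over a totally real field of degree 2 or 3, the diagonal restrictions of theta series of unimodular lattices span all elliptic modular forms of the admissible weights. We give a short proof that covers both degrees and needs no analytic estimate or machine computation. The argument also applies to quartic fields.
\end{abstract}

\maketitle

\section{Introduction}

The theta function of a positive definite, even unimodular $\Zb$-lattice of rank $8m$ belongs to $M_{4m}$, where $M_k$ stands for the modular forms of weight $k$ on $\SL_2(\Zb)$. The $E_8$ lattice gives the Eisenstein series
\[
E_4 = 1 + 240q + 2160q^2 + \cdots, \qquad q := e^{2\pi i \tau}.
\]
Together with the cusp form $\Delta = q - 24q^2 + \cdots$, it generates all forms of such weights. Writing $\MM_\Qb^{(N)} := \bigoplus_{k \ge 0} M_{Nk}$, one has
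\begin{equation}
\label{eq:gens}
\MM_\Qb^{(4)} = \Cb[E_4, \Delta], \qquad \MM_\Qb^{(12)} = \Cb[E_4^3, \Delta]
\end{equation}
(see \cite[Ch.\ VII]{Serre}).

Now let $F$ be a totally real field of degree $d$, and put $d_2 := \gcd(2, d)$. We write $\Uc_F^+$ for the set of totally positive, even $\Zb$-unimodular lattices $(L, Q)$ over its ring of integers $\OcF$ (see section \ref{sec:prelim}). Their theta functions
\[
\theta_L(\tau_1, \dots, \tau_d) := \sum_{\lambda \in L} \prod_{j = 1}^d e^{2\pi i Q(\lambda)_j \tau_j}, \qquad \tau_j \in \Hb,
\]
generate a $\Cb$-algebra $\MM_F^\theta$ of Hilbert modular forms. Here $\alpha_1, \dots, \alpha_d$ are the real conjugates of $\alpha \in F$. The restriction $f^\Delta(\tau) := f(\tau, \dots, \tau)$ maps $\MM_F^\theta$ onto an algebra $(\MM_F^\theta)^\Delta$ of elliptic modular forms. The purpose of this note is to give a simple proof of the following result of Bogo and Li \cite[Theorem 1.1]{BL}.

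\begin{thm}
\label{thm:main}
If $F$ is totally real of degree $d \in \{2, 3\}$, then
\begin{equation}
\label{eq:main}
(\MM_F^\theta)^\Delta = \MM_\Qb^{(4d/d_2)}.
\end{equation}
\end{thm}

By \eqref{eq:gens}, the essential point is to find two independent restrictions of weight 12. As in \cite{BL}, one of them will come from a single lattice and the other from the average over a genus. Bogo and Li separate the two by estimating the cuspidal part of the average. For $d = 2$ they use a theorem of Kohnen and Zagier on forms of half-integral weight. For $d = 3$ they unfold a Petersson product, bound it using binary cubic forms and the zeta function of cubic orders, and compare the bound with the list of Niemeier lattices. The cubic fields of discriminant below $70000$ are then checked by computer.

We instead choose the single lattice so that its theta function restricts to
\begin{equation}
\label{eq:E43}
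E_4^3 = 1 + 720\, q + 249 \cdot 720\, q^2 + \cdots.
\end{equation}
For the average $1 + a_1 q + a_2 q^2 + \cdots$, comparing the representations of $\nu \in F$ with those of $2\nu$ gives $a_2 \ge 512\, a_1$ (see Prop.\ \ref{prop:double}). Since $249 < 512$, the two forms differ.

Apart from textbook facts, we use two classical results, on which \cite{BL} also relies. These are Siegel's formula for representations by a genus and the Fourier expansion of a Hecke Eisenstein series, stated in \eqref{eq:Siegel} and \eqref{eq:EF2}. No result of \cite{BL} enters the proof. In the last section, which is not needed for Theorem \ref{thm:main}, we discuss the conjecture of Bogo and Li that \eqref{eq:main} holds in every degree.

\section{Preliminary}
\label{sec:prelim}

Let $\dfF$ be the different of $F$. For a finite prime $\pf$, let $\Op$ be the completion of $\OcF$, and fix a generator $\delta_\pf$ of $\dfF^{-1}\Op$. By a lattice we mean a finitely generated $\OcF$-module $L$ spanning a totally positive definite $F$-quadratic space $(V, Q)$. We put $L_\pf := L \otimes \Op$ and $(\lambda, \mu) := Q(\lambda + \mu) - Q(\lambda) - Q(\mu)$. The set $\Uc_F^+$ consists of the lattices satisfying
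\begin{equation}
\label{eq:uni}
Q(L) \subset \dfF^{-1}, \qquad L = \{\mu \in V : (\mu, L) \subset \dfF^{-1}\}.
\end{equation}
If $L \in \Uc_F^+$ has rank $n$, then $(L, \tr Q)$ is an even unimodular $\Zb$-lattice of rank $dn$ with theta function $\theta_L^\Delta$. Hence $8 \mid dn$ and $\theta_L^\Delta \in M_{dn/2}$. For $d = 2, 3$, this gives the inclusion ``$\subset$'' in \eqref{eq:main}. For the other inclusion we only need the following lattices.

\begin{defi}
A lattice $L$ of rank $2k$ is \emph{split} if for every $\pf$ there are coordinates $L_\pf = \Op^k \times \Op^k$ in which
\begin{equation}
\label{eq:split}
Q(x, y) = \delta_\pf\, x \cdot y = \delta_\pf (x_1 y_1 + \dots + x_k y_k).
\end{equation}
\end{defi}

The conditions \eqref{eq:uni} are local, so split lattices belong to $\Uc_F^+$. Orthogonal sums of split lattices are split, and so is every lattice in the genus of a split lattice.

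To construct examples, we start from a standard lattice $(P, Q_0)$.
\begin{itemize}
\item For even $d$, let $P$ be a maximal order in the quaternion algebra over $F$ ramified exactly at the $d$ real places, and let $Q_0$ be the reduced norm. The rank is 4.
\item For odd $d$, let $(P, Q_0)$ be $E_8 \otimes_\Zb \OcF$, with $Q_0 = 1$ on the roots of $E_8$. The rank is 8.
\end{itemize}

\begin{lemma}
\label{lemma:exist}
For every totally positive $t \in \dfF^{-1}$, the lattice $(P, tQ_0)$ is contained in a split lattice of the same rank.
\end{lemma}

\begin{proof}
For each $\pf$ there are coordinates $P_\pf = \Op^k \times \Op^k$ with $Q_0(x, y) = x \cdot y$. For even $d$, this holds because $(P_\pf, Q_0)$ is the ring of $2 \times 2$ matrices over $\Op$ with the determinant. For odd $d$, it holds already for $E_8 \otimes \Zb_p$, since an even unimodular $\Zb_p$-lattice is determined by its rank and determinant \cite[\S\S 92--93]{OM}. Set
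\[
L_\pf := (\delta_\pf / t)\, \Op^k \times \Op^k.
\]
As $t \in \delta_\pf \Op$, we have $L_\pf \supset P_\pf$, with equality for almost all $\pf$. Hence the $L_\pf$ are the completions of a lattice $L \supset P$. It is split for the form $tQ_0$, because $tQ_0(\delta_\pf x / t, y) = \delta_\pf\, x \cdot y$.
\end{proof}

In the cubic case we will choose $t$ by the next lemma, which goes back to Siegel \cite{Si69}. Such elements, and the trace forms $\tr(tQ_0)$ with $Q_0$ defined over $\Zb$, are also used in the work of Kala and Yatsyna on universal quadratic forms \cite{KY}.

\begin{lemma}
\label{lemma:trace}
If $d = 3$, then $\dfF^{-1}$ contains a totally positive element of trace 1.
\end{lemma}

\begin{proof}
For $d \ge 2$, the Hecke Eisenstein series $E_{F, 2}$ is a holomorphic Hilbert modular form of parallel weight 2 on $\SL_2(\OcF)$. Its restriction is
\begin{equation}
\label{eq:EF2}
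E_{F, 2}^\Delta = 1 + \frac{2^d}{\zeta_F(-1)} \sum_{\nu \in \dfF^{-1},\ \nu \gg 0} \Big( \sum_{\mathfrak{b} \mid \nu\dfF} \Nm(\mathfrak{b}) \Big) q^{\tr \nu} \in M_{2d}
\end{equation}
(see \cite{Si69, Zag}). For $d = 3$ it must equal $E_6 = 1 - 504q - \cdots$, since $\dim M_6 = 1$. So some $\nu$ in the sum has trace 1.
\end{proof}

\section{An Inequality for Genus Averages}
\label{sec:avg}

Let $L$ be a lattice of rank $2k \ge 6$ with $Q(L) \subset \dfF^{-1}$. Let $L_1, \dots, L_h$ represent the isometry classes in its genus, and let $w_1, \dots, w_h$ be the weights proportional to $|\Aut(L_i)|^{-1}$ with sum 1. For totally positive $\nu \in \dfF^{-1}$, define
\begin{align*}
r(\nu) &:= \sum_{i = 1}^h w_i\, \#\{\lambda \in L_i : Q(\lambda) = \nu\}, \\
A_{\pf^e}(\nu) &:= \#\{\lambda \in L / \pf^e L : Q(\lambda) \equiv \nu \bmod \pf^e \dfF^{-1}\}.
\end{align*}
Siegel's formula \cite{Si37, Weil} states that
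\begin{equation}
\label{eq:Siegel}
r(\nu) = C \cdot \Nm(\nu)^{k - 1} \prod_{\pf} \lim_{e \to \infty} \frac{A_{\pf^e}(\nu)}{\Nm(\pf)^{e(2k - 1)}},
\end{equation}
where the product converges and $C > 0$ is independent of $\nu$. (The factor $\dfF^{-1}$ in the modulus rescales finitely many of the usual local densities by constants, which are absorbed in $C$.) We will not have to evaluate $C$ or any of the limits.

\begin{prop}
\label{prop:double}
Suppose $L$ is split of rank $2k \ge 6$. Then the form
\[
f_L := \sum_{i = 1}^h w_i\, \theta_{L_i}^\Delta = 1 + a_1 q + a_2 q^2 + \cdots \in M_{dk} \cap (\MM_F^\theta)^\Delta
\]
satisfies $a_2 \ge 2^{d(k - 1)} a_1 \ge 0$.
\end{prop}

\begin{proof}
Use the coordinates \eqref{eq:split}. For fixed $x \in (\Op / \pf^e)^k$, the map
\[
(\Op / \pf^e)^k \to \dfF^{-1} / \pf^e \dfF^{-1}, \qquad y \mapsto Q(x, y)
\]
is a homomorphism of finite groups. If it takes the value $\nu$, then it also takes the value $2\nu$, and equally often. Summing over $x$ gives $A_{\pf^e}(2\nu) \ge A_{\pf^e}(\nu)$. As $\Nm(2\nu) = 2^d\, \Nm(\nu)$, it follows from \eqref{eq:Siegel} that $r(2\nu) \ge 2^{d(k - 1)} r(\nu)$. With $\nu$ running over totally positive elements of $\dfF^{-1}$, we obtain
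\[
a_2 = \sum_{\tr \nu = 2} r(\nu) \ge \sum_{\tr \nu = 1} r(2\nu) \ge 2^{d(k - 1)} \sum_{\tr \nu = 1} r(\nu) = 2^{d(k - 1)} a_1 \ge 0. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first find a split lattice $L$ of rank $24/d$ with $\theta_L^\Delta = E_4^3$.

For $d = 2$, Lemma \ref{lemma:exist} with $t = 1$ gives a split lattice $L_0$ of rank 4. Since $\dim M_4 = 1$, we have $E_4 = \theta_{L_0}^\Delta \in (\MM_F^\theta)^\Delta$. Take $L := L_0^{\oplus 3}$.

For $d = 3$, choose $t$ as in Lemma \ref{lemma:trace}, and let $L \supset E_8 \otimes \OcF$ be the split lattice given by Lemma \ref{lemma:exist}, with $Q = tQ_0$. For $\lambda \in E_8$ we have $Q_0(\lambda) \in \Zb$, so
\[
\tr Q(\lambda) = \tr(t)\, Q_0(\lambda) = Q_0(\lambda).
\]
Thus the $\Zb$-lattice $(L, \tr Q)$ contains $E_8$. Being unimodular, $E_8$ is an orthogonal summand, and its complement is even unimodular of rank 16. Since $M_8 = \Cb E_4^2$, we get $\theta_L^\Delta = E_4 \cdot E_4^2$.

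In both cases, apply Prop.\ \ref{prop:double} to $L$. Here $dk = 12$, so $f_L$ lies in $M_{12}$ and satisfies
\[
a_2 \ge 2^{12 - d} a_1 \ge 512\, a_1.
\]
By \eqref{eq:E43}, the coefficients of $E_4^3$ violate this inequality. Hence $f_L - E_4^3$ is a non-zero cusp form of weight 12, that is, a non-zero multiple of $\Delta$. So $(\MM_F^\theta)^\Delta$ contains $E_4$ and $\Delta$ when $d = 2$, and $E_4^3$ and $\Delta$ when $d = 3$. By \eqref{eq:gens}, it contains $\MM_\Qb^{(4d/d_2)}$. The opposite inclusion was shown in section \ref{sec:prelim}.
\end{proof}

\section{Fields of Higher Degree}

The conjecture of Bogo and Li concerns lattices of rank divisible by $8/d_2$. They verified it numerically for quartic fields of discriminant at most $10^5$ \cite[Theorem 6.1]{BL}. Prop.\ \ref{prop:double} gives it for all quartic fields.

\begin{thm}
\label{thm:quartic}
If $d = 4$, then the forms $\theta_L^\Delta$, for $L \in \Uc_F^+$ of rank divisible by 4, span $\MM_\Qb^{(8)}$.
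\end{thm}

\begin{proof}
The span $R$ is a subalgebra of $\MM_\Qb^{(8)} = \Cb[E_4^2, E_4\Delta, \Delta^2]$. Let $L_0$ be a split lattice of rank 4, as in Lemma \ref{lemma:exist}. Then $E_4^2 = \theta_{L_0}^\Delta \in R$, and $R$ contains
\[
f_{L_0^{\oplus 2}} = E_4^4 + b E_4\Delta, \qquad f_{L_0^{\oplus 3}} = E_4^6 + c_1 E_4^3\Delta + c_2\Delta^2
\]
for certain constants $b, c_1, c_2$. It suffices to show that $b \ne 0$ and $c_2 \ne 0$.

The first form satisfies $a_2 \ge 2^{12} a_1$, whereas $E_4^4 = 1 + 960\, q + 369 \cdot 960\, q^2 + \cdots$. So $b \ne 0$. The second form has $a_1 = 1440 + c_1$ and $a_2 = 876960 + 696 c_1 + c_2$. Since $a_2 \ge 2^{20} a_1 \ge 0$, we get $c_2 = 125280 + a_2 - 696 a_1 > 0$.
\end{proof}

\begin{rmk}
An element as in Lemma \ref{lemma:trace} is necessary for \eqref{eq:main} in any degree, since without one the coefficient of $q$ vanishes on all of $(\MM_F^\theta)^\Delta$. For the sextic field of discriminant $453789$, which is left undecided in \cite{BL}, Table 3 there gives $E_{F, 2}^\Delta = E_4^3 - 720\Delta = 1 + O(q^2)$. Given this value, \eqref{eq:EF2} shows that no such element exists, so \eqref{eq:main} fails for this field.
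\end{rmk}

\end{document}
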